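\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\title[A short proof of symmetry for periodic traveling waves]{A short proof of symmetry for periodic traveling waves of nonlocal dispersive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruell and Pei showed that periodic traveling waves of $u_t+(u^2+Lu)_x=0$ are symmetric and have a single crest per period if they satisfy a \emph{reflection criterion}. Here $L$ belongs to a class of Fourier multipliers of negative order. We give a short proof of their theorem which treats homogeneous and inhomogeneous symbols, and smooth and highest waves, all at once. The axis of reflection is moved by a comparison in which a translate of the previous reflection difference serves as a barrier. This requires no boundary point lemma and no regularity beyond continuity, and it applies even if the initial axis passes through a cusp.
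\end{abstract}

\maketitle

\section{Introduction}

This note concerns the shape of periodic traveling waves of
\begin{equation}\label{eq:evolution}
u_t+(u^2+Lu)_x=0,\qquad \widehat{Lu}(t,k)=m(k)\hat u(t,k).
\end{equation}
The Whitham, Burgers--Hilbert and reduced Ostrovsky equations are of this form. A wave $u(t,x)=\phi(x-ct)$ of speed $c>0$ satisfies
\begin{equation}\label{eq:steady}
-c\phi+\phi^2+L\phi=B
\end{equation}
for some $B\in\R$. Its profile may have a peak or a cusp where it reaches the height $\frac c2$, see \cite{EW}. One then speaks of a \emph{highest wave}.

\medskip

For the full water wave problem, symmetry of steady periodic waves is classically derived from some monotonicity of the profile \cite{Gar,CE,Hur}. The usual tool is the method of moving planes of Alexandrov, Serrin, and Gidas, Ni and Nirenberg (see \cite{GNN}). For solitary waves of nonlocal model equations, decay at infinity replaces monotonicity \cite{BEP,Arn,Pei}, and the method is used in the integral form of Chen, Li and Ou \cite{CLO}. For periodic waves of \eqref{eq:evolution}, Bruell and Pei \cite{BP} start the method from a single inequality.

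\begin{description}
\item[Reflection criterion] There is $\lambda_*\in\R$ with $\phi(x)>\phi(2\lambda_*-x)$ for all $x\in(\lambda_*,\lambda_*+\pi)$.
\end{description}

They consider the following symbols (the terms are recalled in Section \ref{S:2}).

\begin{description}
\item[Assumption] The symbol $m$ is real and even, and for some $r<0$ either
\begin{itemize}
\item[(S)] $m\in S^r(\Z)$ and the sequence $n_k:=m(\sqrt k)$, $k\ge1$, is completely monotone, or
\item[(H)] $m$ is homogeneous of degree $r$, that is, $m(k)=m(1)|k|^r$ for $k\neq0$, with $m(1)>0$.
\end{itemize}
\end{description}

Our aim is a simpler proof of their result.\footnote{In the introduction of \cite{BP} the steady equation is printed with $\frac12\phi^2$, while the proofs there use \eqref{eq:steady}. The printed version is covered too: if $\phi\le\frac c2$ solves it, then $\frac12\phi<\frac c2$ solves an equation of the form \eqref{eq:steady}. Other periods reduce to $2\pi$ by rescaling $x$, the assumption then being placed on the rescaled symbol.}

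\begin{mainthm}[Bruell--Pei \cite{BP}]
Let $m$ satisfy \emph{(S)} or \emph{(H)}, and let $\phi$ be a continuous, $2\pi$-periodic solution of \eqref{eq:steady} which satisfies the reflection criterion. Suppose that either
\begin{enumerate}
\item $\phi<\frac c2$, or
\item $\phi\le\frac c2$, with equality at exactly one point of $[-\pi,\pi)$.
\end{enumerate}
Then, after a translation, $\phi$ is even and
\[
\phi'(x)>0\qquad\text{for all}\qquad x\in(-\pi,0).
\]
In particular, $\phi$ is symmetric and has exactly one crest per period.
\end{mainthm}

The proof in \cite{BP} first establishes smoothness by a bootstrap in Zygmund spaces. It then derives a boundary point lemma from an estimate of the kernel of $L$ at the origin, and excludes the possible stopping positions of the plane one by one. The two classes of symbols are handled separately, and so are the two types of waves. We need none of these steps. Symmetry and strict monotonicity follow from one comparison for continuous functions (Lemma \ref{lem:move}) and the connectedness of an interval. Differentiability is then a quick consequence of monotonicity. Apart from basic real analysis, we quote only Hausdorff's moment theorem and Jacobi's product formula.

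The delicate situation is that of an initial axis $\lambda_*$ through a crest of height $\frac c2$. The theorem allows this, but the equation for the reflection difference then degenerates on the axis. The boundary point lemma of \cite{BP} is stated for $C^1$ solutions, and we have not found this situation discussed in the cited version of that paper. Lemma \ref{lem:move} covers it without a separate argument.

\medskip

Several ingredients are borrowed. The representation of the kernel by theta functions is that of \cite{BP} for the class (S), adjusted here to include (H); see \cite{CCM} for a related use of the periodic heat kernel. The touching lemma is from \cite{EW,BP}. Replacing a boundary point lemma by a maximum principle on small sets is the idea of Berestycki and Nirenberg \cite{BN}. Salda\~na and Weth \cite{SW} and, for nonlocal operators, Jarohs \cite{Jar} rotate planes from a single reflection inequality in radial domains. Their arguments are the closest in structure to ours, but they assume Lipschitz nonlinearities, whereas \eqref{eq:steady} solved for $\phi$ has a square root singularity at the height $\frac c2$. The step which we believe to be new is the translated barrier in Lemma \ref{lem:move}. It exploits the convexity of the nonlinearity, in the spirit of Pacella \cite{Pac}.

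\medskip

In Section \ref{S:2} we write $L$ as a convolution with a kernel which decreases on a half-period. Section \ref{S:3} contains a regularity statement, two lemmas on reflections, and the proof of the Main Theorem.

\section{The nonlocal operator $L$ and its kernel}\label{S:2}

\subsection{Setting}
Functions on $\T=\R/2\pi\Z$ are identified with $2\pi$-periodic functions on $\R$, and
\[
\hat f(k)=\frac1{2\pi}\int_\T f(x)e^{-ikx}\,dx,\qquad (f*g)(x)=\int_\T f(x-y)g(y)\,dy.
\]
Let $\Delta n_k=n_{k+1}-n_k$. A sequence $(n_k)_{k\geq1}$ is \emph{completely monotone} if $(-1)^j\Delta^jn_k\ge0$ for all $j\ge0$ and $k\ge1$. The class $S^r(\Z)$ is defined by the bounds $|\Delta^jm(k)|\le C_j(1+|k|)^{r-j}$, of which we use only the one with $j=0$.

The value $m(0)$ affects only the constant $B$, so we may put $m(0)=0$ in case (H). We may also assume that $m(k)\ne0$ for some $k\ne0$. Otherwise a continuous solution of \eqref{eq:steady} takes at most two values, so it is constant and violates the reflection criterion.

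We use two classical results.
\begin{itemize}
\item \emph{Hausdorff's theorem} \cite[Chapter III, Theorem 4a]{Wid}. If $(n_k)_{k\ge1}$ is completely monotone, then $n_k=\int_{[0,1]}q^{k-1}\,d\sigma(q)$ for a finite nonnegative measure $\sigma$ (with $0^0=1$).
\item \emph{Jacobi's product formula} \cite[\S21.3]{WW}. For $0<q<1$ and $x\in\R$,
\begin{equation}\label{eq:jacobi}
1+2\sum_{k\ge1}q^{k^2}\cos(kx)=\prod_{j\ge1}(1-q^{2j})\left(1+2q^{2j-1}\cos x+q^{4j-2}\right).
\end{equation}
\end{itemize}

\subsection{Properties of the convolution kernel}

\begin{prop}\label{prop:K}
There is an even, nonnegative $K\in L^1(\T)$, continuous and strictly decreasing on $(0,\pi]$, such that $K(\pi)=0$ and $2\pi\hat K(k)=m(k)$ for all $k\ne0$.
\end{prop}

\begin{proof}
There is a finite nonnegative measure $\sigma\neq0$ on $[0,1)$ with
\[
m(k)=\int_{[0,1)}q^{k^2-1}\,d\sigma(q),\qquad k\ne0.
\]
In case (S) this is Hausdorff's theorem, and there is no mass at $q=1$ because $m(k)\to0$. In case (H), substitute $q=e^{-t}$ in $\Gamma(-\frac r2)|k|^r=\int_0^\infty e^{-tk^2}t^{-r/2-1}\,dt$. Define
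\[
\theta_q(x):=2\sum_{k\ge1}q^{k^2-1}\cos(kx),\qquad K(x):=\frac1{2\pi}\int_{[0,1)}\big(\theta_q(x)-\theta_q(\pi)\big)\,d\sigma(q).
\]
Each $\theta_q$ is strictly decreasing on $[0,\pi]$. Indeed, $\theta_0=2\cos$, and for $q>0$ the function $1+q\theta_q$ is the product \eqref{eq:jacobi} of positive, strictly decreasing factors. Hence $\theta_q-\theta_q(\pi)$ is nonnegative, and its mean value is
\[
-\theta_q(\pi)=2(1-q^3+q^8-\cdots)\le2.
\]
By Fubini's theorem, $K$ is integrable and has the stated Fourier coefficients. Being integrable and nonincreasing on $(0,\pi]$, it is finite there. It is therefore strictly decreasing, and continuous by dominated convergence.
\end{proof}

If $f$ is odd and $x\in(0,\pi)$, then
\begin{equation}\label{eq:G}
(K*f)(x)=\int_0^\pi G(x,y)f(y)\,dy,\qquad G(x,y):=K(x-y)-K(x+y).
\end{equation}
For distinct $x,y\in(0,\pi)$ we have $|x-y|<\min\{x+y,\,2\pi-x-y\}$, so that
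\begin{equation}\label{eq:Gpos}
0<G(x,y)\le K(x-y).
\end{equation}
Since $K$ is even, we also have
\begin{equation}\label{eq:Gint}
\int_\alpha^\beta G(x,y)\,dy=\int_{-x}^x\big(K(\alpha+t)-K(\beta+t)\big)\,dt,\qquad 0\le\alpha<\beta\le\pi.
\end{equation}

\section{Symmetry of traveling waves}\label{S:3}

From now on $\phi$ is a continuous, $2\pi$-periodic solution of \eqref{eq:steady}. By Proposition \ref{prop:K}, $L\phi-K*\phi$ is constant. Hence there is $b\in\R$ such that
\begin{equation}\label{eq:square}
\left(\tfrac c2-\phi\right)^2=b-K*\phi\qquad\text{on}\quad\R.
\end{equation}
Translates and reflections of $\phi$ solve the same equation.

\subsection{Regularity of waves of bounded variation}
The following statement will be used only in the last lines of the proof, when $\phi$ is already known to be monotone on half-periods.

\begin{prop}\label{prop:reg}
Let $\phi$ have bounded variation on $\T$ and satisfy \emph{(1)} or \emph{(2)}. Then $\phi$ is absolutely continuous, it is of class $C^1$ on $\Omega:=\{\phi<\frac c2\}$, and
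\begin{equation}\label{eq:der}
(c-2\phi)\phi'=K*\phi'\qquad\text{on}\quad\Omega.
\end{equation}
\end{prop}

\begin{proof}
The function $K*\phi$ is absolutely continuous, since its derivative is the convolution of $K\in L^1(\T)$ with a finite measure. Thus $\phi=\frac c2-\sqrt{b-K*\phi}$ is locally absolutely continuous in $\Omega$. As $\phi$ is continuous and of bounded variation, and $\Omega$ omits at most one point per period, $\phi$ is absolutely continuous on $\T$. So $\phi'\in L^1(\T)$, and \eqref{eq:der} holds almost everywhere. It remains to show that $K*\phi'$ is continuous in $\Omega$.

Fix $x_0\in\Omega$ and an integer $n>1/|r|$. The $n$-fold convolution $K^{*n}$ is bounded, because its Fourier coefficients are $O(|k|^{nr})$ and hence summable. Put $I_j:=(x_0-j\e,x_0+j\e)$, where $\e\in(0,\pi)$ is so small that $\overline{I_{n+1}}\subset\Omega$. Let $K_\e$ be the restriction of $K$ to $(-\e,\e)\subset\T$, extended by zero. Since $K-K_\e$ is bounded, \eqref{eq:der} gives
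\[
|\phi'|\le C\left(1+K_\e*|\phi'|\right)\qquad\text{a.e. in}\quad I_{n+1}.
\]
We insert this inequality into itself $n-1$ times, losing $\e$ at both ends of the interval each time. As $0\le K_\e\le K$, we obtain $|\phi'|\le C'(1+K^{*n}*|\phi'|)$ a.e. in $I_2$. Hence $\phi'$ is bounded on $I_2$. On $I_1$, each term of $K*\phi'=K_\e*\phi'+(K-K_\e)*\phi'$ is now a convolution of an integrable function with a bounded one, and is therefore continuous.
\end{proof}

\subsection{Moving the axis of reflection}
For $\lambda\in\R$ set
\[
w_\lambda(x):=\phi(\lambda+x)-\phi(\lambda-x),\qquad a_\lambda(x):=c-\phi(\lambda+x)-\phi(\lambda-x),
\]
and
\[
\Lambda:=\{\lambda\in\R\mid w_\lambda>0\text{ on }(0,\pi)\}.
\]
The reflection criterion says that $\lambda_*\in\Lambda$. The function $w_\lambda$ is odd and vanishes at $0$ and $\pi$. Subtracting the equations \eqref{eq:square} for $\phi(\lambda+\cdot)$ and $\phi(\lambda-\cdot)$ and using \eqref{eq:G}, we find
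\begin{equation}\label{eq:w}
a_\lambda(x)w_\lambda(x)=\int_0^\pi G(x,y)w_\lambda(y)\,dy,\qquad x\in(0,\pi).
\end{equation}

\begin{lem}[Touching lemma]\label{lem:touch}
If $w_\lambda\ge0$ on $(0,\pi)$ and $w_\lambda\not\equiv0$, then $\lambda\in\Lambda$.
\end{lem}

\begin{proof}
By \eqref{eq:Gpos}, the right-hand side of \eqref{eq:w} is positive. So $w_\lambda$ has no zero in $(0,\pi)$.
\end{proof}

The next lemma is the core of the proof. The axis meets the circle at $\lambda$ and $\lambda+\pi$, and each part of the lemma restricts the height of the wave at only one of these points.

\begin{lem}[Barrier lemma]\label{lem:move}
Let $\lambda\in\Lambda$.
\begin{enumerate}[\rm(i)]
\item If $\phi(\lambda+\pi)<\frac c2$, then $\lambda-h\in\Lambda$ for all sufficiently small $h>0$.
\item If $\phi(\lambda)<\frac c2$, then $\lambda+h\in\Lambda$ for all sufficiently small $h>0$.
\end{enumerate}
\end{lem}

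\begin{proof}
Replacing $\phi$ by $\phi(\pi-\cdot)$ turns $\Lambda$ into $-\Lambda$ and exchanges (i) and (ii). So it suffices to prove (i), and we may take $\lambda=0$. Put $\mu:=\min_{[1,3]}w_0>0$ and $A:=\max\{1,\|w_0\|_\infty\}$. Fix $\delta\in(0,\frac13)$ such that
\begin{align}
A\int_{-\delta}^\delta K(t)\,dt&<c-2\max_{|t|\le2\delta}\phi(\pi+t),\label{eq:d1}\\
K(\pi-2\delta)&<\mu\big(K(1+\delta)-K(2-\delta)\big).\label{eq:d2}
\end{align}
This is possible because, as $\delta\to0$, the left-hand sides tend to zero and the right-hand sides have positive limits. For all sufficiently small $h\in(0,\delta)$ we have $w_{-h}>0$ on $[\delta,\pi-\delta]$, by uniform continuity. Hence
\[
N:=\{y\in(0,\pi)\mid w_{-h}(y)<0\}\subset(0,\delta)\cup(\pi-\delta,\pi).
\]
By the touching lemma, we only have to show that $N$ is empty.

Suppose that it is not, and introduce the barrier
\[
\psi(y):=\begin{cases}w_0(y+h),&0\le y\le2,\\ 1,&2<y\le\pi.\end{cases}
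\]
Then $0<\psi\le A$. The quotient $-w_{-h}/\psi$ is continuous on $[0,\delta]\cup[\pi-\delta,\pi]$, and it attains a maximum $M>0$ there at some $x\in N$. Thus $-w_{-h}\le M\psi$ on $N$, with equality at $x$. Evaluating \eqref{eq:w} at $x$ and dividing by $-M$, we obtain
\begin{equation}\label{eq:max}
a_{-h}(x)\psi(x)\le\int_NG(x,y)\psi(y)\,dy.
\end{equation}

\emph{Case $x>\pi-\delta$.} Here $\psi(x)=1$, so the left-hand side of \eqref{eq:max} is at least $c-2\max_{|t|\le2\delta}\phi(\pi+t)$. The right-hand side is at most $A\int_{-\delta}^\delta K$, by \eqref{eq:Gpos}, the monotonicity of $K$, and $|N|\le2\delta$. This contradicts \eqref{eq:d1}.

\emph{Case $x<\delta$.} Since $x\in N$ and $0\in\Lambda$,
\[
\phi(x-h)<\phi(-x-h)<\phi(x+h),\qquad\text{and hence}\qquad a_{-h}(x)>a_0(x+h).
\]
Moreover, $G(x+h,y+h)\ge G(x,y)$ for $y\in(0,2)$, because $x+y+2h<\pi$. Therefore \eqref{eq:w} with $\lambda=0$ gives
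\[
a_{-h}(x)\psi(x)>a_0(x+h)w_0(x+h)\ge\int_0^2G(x+h,y+h)\psi(y)\,dy\ge\int_0^2G(x,y)\psi(y)\,dy.
\]
We combine this with \eqref{eq:max} and cancel the integral over $(0,\delta)$. As $\psi\ge\mu$ on $[1,2]$, it follows that
\[
\mu\int_1^2G(x,y)\,dy<\int_{\pi-\delta}^\pi G(x,y)\,dy.
\]
By \eqref{eq:Gint}, the left-hand side is at least $2x\mu\big(K(1+\delta)-K(2-\delta)\big)$ and the right-hand side is at most $2xK(\pi-2\delta)$. This contradicts \eqref{eq:d2}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Translate $\phi$ so that it has a global maximum at $0$. Under either (1) or (2), we then have $\phi<\frac c2$ outside $2\pi\Z$. The definition of $\Lambda$ shows that
\begin{equation}\label{eq:nomax}
\text{if }\lambda\in\Lambda,\text{ then $\phi$ has no global maximum in }(\lambda-\pi,\lambda).
\end{equation}
In particular $\Lambda\cap(0,\pi)=\emptyset$, so by periodicity we may assume that $\lambda_*\in[-\pi,0]$.

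Consider $J:=\Lambda\cap(-\pi,0)$. It is open by Lemma \ref{lem:move}. It is nonempty, since either $\lambda_*\in J$, or part (i) of that lemma applies to $\lambda_*=0$, or part (ii) applies to $\lambda_*=-\pi$. To see that $J$ is closed in $(-\pi,0)$, let $J\ni\lambda_j\to\lambda\in(-\pi,0)$. Then $w_\lambda\ge0$ on $(0,\pi)$. For large $j$ we have $2\lambda\in(\lambda_j-\pi,\lambda_j)$, so \eqref{eq:nomax} yields
\[
w_\lambda(-\lambda)=\phi(0)-\phi(2\lambda)>0,
\]
and $\lambda\in J$ by the touching lemma. We conclude that $J=(-\pi,0)$.

Letting $\lambda$ tend to the endpoints gives $w_0\ge0$ and $w_{-\pi}\ge0$ on $[0,\pi]$. But $w_{-\pi}(x)=-w_0(\pi-x)$, so $w_0\equiv0$ and $\phi$ is even. Furthermore,
\[
\phi(y)-\phi(x)=w_{\frac{x+y}2}\left(\tfrac{y-x}2\right)>0\qquad\text{for}\qquad-\pi\le x<y\le0.
\]
Thus $\phi$ is strictly monotone on each half-period and has exactly one crest per period.

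In particular, Proposition \ref{prop:reg} applies. The derivative $\phi'$ is odd, and on $(0,\pi)$ it is continuous, nonpositive and not identically zero. By \eqref{eq:der}, \eqref{eq:G} and \eqref{eq:Gpos},
\[
\big(c-2\phi(x)\big)\phi'(x)=\int_0^\pi G(x,y)\phi'(y)\,dy<0,\qquad x\in(0,\pi).
\]
Hence $\phi'<0$ on $(0,\pi)$, and $\phi'>0$ on $(-\pi,0)$.
\end{proof}

\end{document}
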